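# Predicting the final spin of a black-hole binary from large separations and through transitional precession

Claude

*Autonomous unpublished manuscript*

## Abstract

Formulas for the spin of a merger remnant are calibrated at separations of about ten gravitational radii, whereas astrophysical models supply the spins much farther out. Barausse & Rezzolla bridged this gap by freezing both the mutual orientation of the spins and the direction of the total angular momentum $\mathbf J$. The first approximation is now usually replaced by a numerical integration. The second fails in transitional precession. We replace both with explicit formulas, for two spinning black holes obeying the orbit-averaged second post-Newtonian equations. We solve the precession-averaged inspiral exactly, through a first integral made of complete elliptic integrals. We then show that transitional precession turns $\mathbf J$ by an angle $\Theta$ with $\sin^2(\Theta/2)=\exp[-\Lambda(1+\cos\theta_{1\infty})]$. Here $\theta_{1\infty}$ is the tilt of the primary spin at infinite separation, and $\Lambda$ is algebraic in the masses and spins. Both results are proved in the limit of slow inspiral, with error bounds that do not depend on the initial separation.

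*Subject headings:* black-hole physics — relativity — gravitational waves — galaxies: nuclei

## Introduction

The spin $\mathbf a_{\rm fin}$ of the black hole (BH) left by a binary merger can be predicted accurately from fits to numerical-relativity (NR) simulations (Hofmann et al. 2016; Varma et al. 2019; Islam et al. 2026). These fits describe the last orbits, while merger trees and population models deliver binaries that are hundreds of times wider. Barausse & Rezzolla (2009, hereafter BR09) obtained a formula for any separation from two hypotheses. The angles between the two spins, and between their sum and the orbital angular momentum $\mathbf L$, were taken to be constant. The final spin was taken to be parallel to the initial $\mathbf J$.

Spin-orbit resonances invalidate the first hypothesis for generic two-spin binaries (Schnittman 2004; Kesden et al. 2010). The standard remedy is precession averaging (Kesden et al. 2015; Gerosa et al. 2015). It leaves a differential equation that is either expanded at large separation (Chatziioannou et al. 2017) or integrated numerically for each binary (Johnson-McDaniel et al. 2022; Gerosa et al. 2023; Islam et al. 2026). The second hypothesis fails when $\mathbf J$ passes near zero (Apostolatos et al. 1994), a case that BR09 had to exclude. Zhao et al. (2017) estimated the small tilts of $\mathbf J$ at nutational resonances, and interpreted this "transitional precession" as a resonance of order zero. We know of no formula for the large tilt that it produces.

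Here we treat both problems analytically. The Hamiltonian character of the precession equations is known (Correia 2016), and so are action variables for the conservative motion (Tanay et al. 2023; Colin et al. 2026). Colin et al. also used this structure to explain why isotropic spins remain isotropic. Our contribution is to use an action to solve the inspiral of each individual binary, and to show that the same quantity fixes the outcome of transitional precession.

## Derivation of the formula

We set $G=c=M_1+M_2=1$, and write $q=M_2/M_1<1$, $\nu=M_1M_2$ and $\delta=M_1-M_2$. The spins are $\mathbf S_i=M_i^2\mathbf a_i$, with sum $\mathbf S$, and $L=\nu\sqrt r$ at separation $r$. We also use

$$\boldsymbol\sigma_i=M_i\mathbf a_i,\qquad \chi=\hat{\mathbf L}\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2).$$

The task is to carry the binary from $r_{\rm in}$ to a separation $r_f\sim10$ at which a remnant fit applies. Our assumptions are as follows.

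*(i) The inspiral obeys the orbit-averaged second post-Newtonian (2PN) precession equations, with quadrupolar radiation reaction.* These equations (Racine 2008; Gerosa et al. 2023, eqs. 21–26) can be arranged as

$$\dot{\mathbf S}_i=\Big(g\mathbf J+\frac{h}{M_i}\mathbf L\Big)\times\mathbf S_i,\qquad \dot{\hat{\mathbf L}}=\big[g\mathbf J+h(\boldsymbol\sigma_1+\boldsymbol\sigma_2)\big]\times\hat{\mathbf L},\qquad \dot L=-\epsilon F, \tag{1}$$

where $g=1/(2r^3)$, $h=3g(1-\chi/\sqrt r)$ and $F=\frac{32}{5}\nu^2r^{-7/2}$. They conserve $\chi$ and give $\dot{\mathbf J}=-\epsilon F\hat{\mathbf L}$.

*(ii) Radiation reaction is slow compared with precession.* The bookkeeping parameter $\epsilon$ marks the ratio of the two timescales, which scales as $r^{-3/2}$. Errors are estimated for $\epsilon\to0$, and one sets $\epsilon=1$ in applications.

*(iii) The parameters are not exceptional.* We fix $q$, $a_1>0$, $a_2>0$ and $r_f>4$, and keep $\chi$ a fixed distance from the four values $\pm\sigma_1\pm\sigma_2$ that allow collinear configurations. For the direction of $\mathbf J$ we need two further conditions. The number $q(4+3q)/[3(1-q^2)]$ must not be an integer, which is automatic for $q<0.44$. The separation $r_*$ of equation (10) must stay a fixed distance from $r_{\rm in}$ and $r_f$. The constants in our estimates depend on these fixed quantities, but not otherwise on $r_{\rm in}$ or on the spin directions.

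*(iv) Below $r_f$ the merger is described by an NR fit, with $\mathbf a_{\rm fin}\parallel\mathbf J(r_f)$.* At such separations BR09 found this alignment to hold within a few degrees. We use this assumption only to convert our results into a final spin.

### The spin angles

Let $x=\boldsymbol\sigma_1\cdot\hat{\mathbf L}$ and $y=\chi-x$. Let $\rho_1=(\sigma_1^2-x^2)^{1/2}$ and $\rho_2=(\sigma_2^2-y^2)^{1/2}$, and let $\phi$ be the azimuth of $\boldsymbol\sigma_2$ about $\hat{\mathbf L}$, measured from $\boldsymbol\sigma_1$. At fixed $\chi$ the mutual orientations form a sphere with area element $dx\,d\phi$. On it $x$ ranges between

$$x_-=\max(-\sigma_1,\chi-\sigma_2),\qquad x_+=\min(\sigma_1,\chi+\sigma_2).$$

Define

$$H=Bx+\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=Bx+xy+\rho_1\rho_2\cos\phi,\qquad B=\delta\sqrt r, \tag{2}$$

so that

$$J^2=L^2+S_1^2+S_2^2+2M_2\chi L+2\nu H. \tag{3}$$

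For a binary with $H=E$, put

$$W(x)=E-Bx-xy,\qquad P(x)=\rho_1^2\rho_2^2-W^2=2B(x-x_1)(x-x_2)(x-x_3),$$

with $x_1\le x_2<x_3$. Let $p_1,\dots,p_4$ be the numbers $\pm\sigma_1$ and $\chi\pm\sigma_2$. Finally, let $2\pi I$ be the area of the region $H<E$.

**Result 1.** *The quantity $I$ is an exact first integral of the precession-averaged inspiral. Along solutions of the unaveraged equations (1), $\sqrt I$ changes by $O(\epsilon)$. The tilts at infinite separation are given by $\sigma_1\cos\theta_{1\infty}=x_\infty$ and $\sigma_2\cos\theta_{2\infty}=\chi-x_\infty$, where $x_\infty=x_-+I$ equals*

$$x_\infty=(1-w_-)x_-+w_+x_++\frac{\displaystyle\sum_{k=1}^4W(p_k)\Big[\mathsf K+\frac{p_k\,\Pi(n_k,m)}{x_1-p_k}\Big]-2B\big[x_3\mathsf K-(x_3-x_1)\mathsf E\big]}{\pi\sqrt{2B(x_3-x_1)}}. \tag{4}$$

*Here $\mathsf K$, $\mathsf E$ and $\Pi$ are the complete elliptic integrals with parameter $m=(x_2-x_1)/(x_3-x_1)$, and $n_k=(x_2-x_1)/(p_k-x_1)$. The number $w_\pm$ is $1$ if $W(x_\pm)>0$ and $0$ if $W(x_\pm)<0$. The case $W(x_\pm)=0$ follows by continuity.*

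To prove this, go to the frame rotating with angular velocity $g\mathbf J+h(\boldsymbol\sigma_1+\boldsymbol\sigma_2+\mathbf L/M_2)$. There $\hat{\mathbf L}$ is fixed, and (1) becomes

$$\dot{\boldsymbol\sigma}_1=-h(B\hat{\mathbf L}+\boldsymbol\sigma_2)\times\boldsymbol\sigma_1,\qquad \dot{\boldsymbol\sigma}_2=-h\,\boldsymbol\sigma_1\times\boldsymbol\sigma_2 .$$

Equivalently,

$$\dot x=-h\,\partial_\phi H,\qquad \dot\phi=h\,\partial_xH. \tag{5}$$

These are Hamilton's equations even when radiation reaction is present, since it only makes $B$ and $h$ depend on time. The Hamiltonian is that of two coupled angular momenta, studied for its own sake by Alonso et al. (2020).

We first check that there is no separatrix. At fixed $B$ we have $\dot x^2=h^2P$ and $\ddot x=h^2P'/2$ (compare Gerosa et al. 2023). By (iii) the $p_k$ are distinct, and $x_\pm$ are the middle two. Since $P(p_k)=-W(p_k)^2\le0$ and the leading coefficient of $P$ is positive, $x_3\ge\max p_k>x_+$. On a nonempty level of $H$ the other two roots lie in $[x_-,x_+]$.

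If $x_1<x_2$, the level is a single closed curve without equilibria, with period

$$T=\frac{4\mathsf K}{h\sqrt{2B(x_3-x_1)}}.$$

If $x_1=x_2$, the level is a single point. It is then the global maximum or minimum, because a punctured sphere is connected. Both extrema are nondegenerate, because $T$ stays bounded near them.

To include infinite separation, use $z=r^{-1/2}\in[0,z_f]$ and the time $d\tau=hB\,dt$. The Hamiltonian becomes $H/B=x+(z/\delta)\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, and

$$\frac{dz}{d\tau}=\epsilon f,\qquad f=\frac{64\,\nu z^4}{15\,\delta\,(1-\chi z)}.$$

The conservative part of (1) is also analytic at $z=0$ in this time. Hence $I$ and the period in $\tau$ are analytic on the whole sphere for all $z\in[0,z_f]$. At $z=0$ we have $I=x-x_-$.

Regard $I$ as a function of $E$ and $B$, and denote averages over a period by $\langle\cdot\rangle$. Differentiating the area gives

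$$\frac{\partial I}{\partial E}=\frac{hT}{2\pi},\qquad \frac{\partial I}{\partial B}=-\langle x\rangle\frac{hT}{2\pi}. \tag{6}$$

By (3), the precession-averaged equation $dJ^2/dL=2\langle\mathbf J\cdot\hat{\mathbf L}\rangle$ of Kesden et al. (2015) is the same as $dE/dB=\langle x\rangle$. Equation (6) shows that it conserves $I$ exactly.

For the unaveraged motion we use the usual averaging corrector (Arnold et al. 2006). Let $\Phi_\tau$ be the flow at fixed $z$, let $\mathcal D$ be the derivative along it, and measure $T$ in the same time. The derivative $\partial_zI$ at fixed orientation has zero mean, by (6). Therefore

$$\mathcal G=\frac1T\int_0^T\tau\,(\partial_zI)\circ\Phi_\tau\,d\tau$$

satisfies $\mathcal D\mathcal G=\partial_zI$, and along the true motion

$$\frac{d}{dz}(I-\epsilon f\mathcal G)=-\epsilon\,\partial_z(f\mathcal G).$$

The reflection $\phi\to-\phi$ preserves $I$ and reverses the flow, so $\mathcal G$ is odd in $\phi$. Thus $\mathcal G$ and $\partial_z\mathcal G$ vanish at coplanar orientations. These include the minimum of $H$, so both functions are $O(\sqrt I)$. Along an inspiral it follows that $I_{\max}-I_{\min}\le C\epsilon\sqrt{I_{\max}}$, and hence $\sqrt{I_{\max}}-\sqrt{I_{\min}}\le C\epsilon$.

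It remains to evaluate the area. Write $I=\int_{x_-}^{x_+}w\,dx$, where $w(x)$ is the fraction of azimuths with $H<E$. On $[x_1,x_2]$ we have $w=1-\pi^{-1}\arccos(W/\rho_1\rho_2)$. On either side of this interval $w$ is the constant $w_\pm$. Using $\rho_1^2\rho_2^2=\prod_k(x-p_k)$ and $\sum_kp_k=2\chi$, we find

$$w'=\frac1{\pi\sqrt P}\Big[W'-\frac W2\sum_k\frac1{x-p_k}\Big]=\frac1{\pi\sqrt P}\Big[B-\frac12\sum_k\frac{W(p_k)}{x-p_k}\Big].$$

Integration by parts gives $x_-+I=(1-w_-)x_-+w_+x_+-\int_{x_1}^{x_2}xw'\,dx$. The substitution $x=x_1+(x_2-x_1)\sin^2\psi$ turns this into (4), which completes the proof.

In practice one evaluates (4) at $r_{\rm in}$ and solves it for $E$ at $r_f$. The root is unique, because $I$ increases with $E$. The angles needed by a remnant fit are then

$$\hat{\mathbf a}_1\cdot\hat{\mathbf L}=\frac{x}{\sigma_1},\qquad \hat{\mathbf a}_2\cdot\hat{\mathbf L}=\frac{\chi-x}{\sigma_2},\qquad \hat{\mathbf a}_1\cdot\hat{\mathbf a}_2=\frac{E-Bx}{\sigma_1\sigma_2}. \tag{7}$$

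Only the nutation phase is left undetermined. A uniformly random phase distributes $x$ on $[x_1,x_2]$ with density proportional to $P^{-1/2}$.

The invariant has a simple meaning. Among isotropically oriented binaries with the same $\chi$, the fraction that have a smaller $J$ is $I/(x_+-x_-)$. A binary therefore keeps its rank in $J$ throughout the inspiral.

### The direction

We first locate the zeros of $\mathbf J$. The vector $\mathbf A=M_1\mathbf S_1+M_2\mathbf S_2$ satisfies

$$\mathbf A\cdot\hat{\mathbf L}=\mathbf S\cdot\hat{\mathbf L}-\nu\chi,\qquad 2\mathbf A\cdot\mathbf S=S^2+\delta(S_1^2-S_2^2),\qquad A^2=\nu S^2+\delta(M_1S_1^2-M_2S_2^2). \tag{8}$$

The first two identities give

$$J^2-2\mathbf A\cdot\mathbf J=L^2+2\nu\chi L-\delta(S_1^2-S_2^2). \tag{9}$$

If $S_1\le S_2$, then $\mathbf J=0$ would require $L\le2S_2$ and hence $r<4$, which is excluded. If $S_1>S_2$, then $\mathbf J$ can vanish only at $L_*=\nu\sqrt{r_*}$, where

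$$\sqrt{r_*}=-\chi+\sqrt{\chi^2+\delta\,(a_1^2/q^2-q^2a_2^2)}. \tag{10}$$

Given $\mathbf J=0$, equation (9) makes $\chi$ a function of $L$ with negative derivative. A triangle with sides $L_*$, $S_1$, $S_2$ therefore exists precisely when

$$-\sigma_1-\sigma_2<\chi<-\sigma_1+\sigma_2. \tag{11}$$

In this range $x_-=-\sigma_1$, so that $I=\sigma_1(1+\cos\theta_{1\infty})$. By (3) the triangle is the minimum of $H$, and it has $I=0$.

We also need a measure of the nutational resonances. After one period $T$ at fixed $z$, the three vectors return to their initial directions up to a rotation $R$ that fixes $\mathbf J$. This rotation is unique, because the vectors are not collinear. Put

$$d^2=3-\operatorname{tr}R,\qquad \mathcal E=\int_0^{z_f}\frac{\epsilon\,dz}{d^2+\epsilon},$$

where the integral is taken at the fixed initial value of $I$. The zeros of $d$ are the resonances of Zhao et al. (2017).

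**Result 2.** *Let $\Theta$ be the angle between $\mathbf J(r_{\rm in})$ and $\mathbf J(r_f)$, and compute $\theta_{1\infty}$ from (4) at $r_{\rm in}$. If $S_1>S_2$ and $r_f<r_*<r_{\rm in}$, then*

$$\Theta=2\arcsin\exp\Big[-\frac{\Lambda}{2\epsilon}(1+\cos\theta_{1\infty})\Big]+O(\epsilon^{1/3}+\mathcal E), \tag{12}$$

*where*

$$\Lambda=\frac{5\pi}{64}\,\frac{a_1\sqrt{r_*}}{M_2}\left[3(\sqrt{r_*}-\chi)+\frac{\nu r_*+\delta\,(M_1a_1^2/q^2-M_2q^2a_2^2)}{\sqrt{r_*}+\chi}\right]. \tag{13}$$

*Otherwise $\Theta=O(\epsilon^{1/2}+\mathcal E)$. The quantity $\mathcal E$ tends to zero with $\epsilon$, uniformly in the spin directions. It is $O(\epsilon^{1/2})$ for any binary that crosses its resonances at a nonzero rate.*

The proof has four steps. We call a vector function of the configuration *equivariant* if it rotates with the configuration.

*Step 1: away from $\mathbf J=0$.* The direction $\hat{\mathbf J}$ is that of $\nu\hat{\mathbf L}+z\mathbf S$. Along the true motion $d\hat{\mathbf J}/dz=\mathbf V$, where $\mathbf V=\partial_z\hat{\mathbf J}$ is equivariant and orthogonal to $\mathbf J$. It is smooth wherever $\mathbf J\ne0$, including at $z=0$. Define

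$$\mathbf U=\frac{R^{-1}-1}{d^2+\epsilon}\int_0^T\mathbf V\circ\Phi_\tau\,d\tau .$$

The rotation $R$ is constant along the flow, and $\mathcal D$ applied to the integral gives $(R-1)\mathbf V$. On vectors orthogonal to $\mathbf J$ we have $(R^{-1}-1)(R-1)=d^2$. Hence $\mathcal D\mathbf U=d^2\mathbf V/(d^2+\epsilon)$, and

$$\frac{d}{dz}(\hat{\mathbf J}-\epsilon f\mathbf U)=\frac{\epsilon\mathbf V}{d^2+\epsilon}-\epsilon\,\partial_z(f\mathbf U).$$

Since $d=\|R-1\|$ and $R$ is smooth, $|\mathbf U|\le C\epsilon^{-1/2}$ and $|\mathbf U|+|\partial_z\mathbf U|\le C/(d^2+\epsilon)$.

By Result 1, the true motion stays within $O(\epsilon^{1/2})$ of the level curve with the initial $I$. As $d$ is Lipschitz, evaluating it on that curve changes $d^2+\epsilon$ by a bounded factor. Thus $\hat{\mathbf J}$ turns by $O(\epsilon^{1/2}+\mathcal E)$ on any stretch where $J$ is bounded away from zero.

At $z=0$ the spins rotate about $\hat{\mathbf L}$ at rates $(\nu/\delta)(1/3+1/M_i)$ in the time $\tau$, and these rates differ by one. The angle of $R$ is then $2\pi q(4+3q)/[3(1-q^2)]$, so $d\ne0$ there by (iii). At fixed $I$ the function $d^2$ is analytic in $z$, and so has finitely many zeros. Consequently $\mathcal E$ decreases to zero with $\epsilon$, and Dini's theorem makes the convergence uniform in $\chi$ and $I$. If the angle of $R$ has nonzero derivative at each zero, direct integration gives $\mathcal E=O(\epsilon^{1/2})$.

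This settles every case in which $J$ stays away from zero. It includes those in which (11) fails or $I$ exceeds a fixed $I_0>0$, because the first term of (12) is then exponentially small. What remains is the stretch $|L-L_*|\le\eta$, for $\chi$ in the range (11) and $I\le I_0$. We take $\eta$ and then $I_0$ small but independent of $\epsilon$. From now on $\Phi$, $\mathcal D$ and $T$ refer to the time $t$.

*Step 2: a normal form near $\mathbf J=0$.* Since $\boldsymbol\sigma_1+\boldsymbol\sigma_2=(\mathbf S-\mathbf A)/\nu$, equations (1) give

$$\mathcal D\mathbf A=\mathbf J\times(g\mathbf A-h\mathbf L),\qquad \mathcal D\hat{\mathbf L}=\Big[\Big(g+\frac h\nu\Big)\mathbf J-\frac h\nu\mathbf A\Big]\times\hat{\mathbf L}. \tag{14}$$

Let $Z$ be the set of configurations with $\mathbf J=0$. On $Z$, equations (8) give

$$A^2=A_*^2\equiv\nu L_*^2+\delta(M_1S_1^2-M_2S_2^2),\qquad \mathbf A\cdot\hat{\mathbf L}=-A_\parallel,\qquad A_\parallel\equiv L_*+\nu\chi>0 .$$

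Also $\mathbf A=\delta\,\mathbf S_1-M_2\mathbf L$ on $Z$, so $\mathbf A$ is not parallel to $\mathbf L$. By (14), the triangle rotates rigidly about the constant vector $\mathbf A$, with period $2\pi\nu/(hA_*)$.

This is also the period of small nutations. To check it, take $L=L_*$ and a small $\mathbf J$, which by (9) is orthogonal to $\mathbf A$ to first order. Then $\mathbf J\cdot\hat{\mathbf L}=L+M_2\chi+\delta x$ oscillates, to first order, with the rotation period and with nonzero amplitude. It follows that $R=1$ on $Z$. Equations (3) and (6) then give

$$J^2=2A_*I\,[1+O(I)]\qquad\text{at }L=L_*. \tag{15}$$

The components of $\mathbf J$ can be used as three of the local coordinates near $Z$, at fixed $\chi$ and variable $L$. Indeed, they are independent at any non-collinear triangle, and $\chi$ has nonzero derivative along the family of such triangles.

Write $R=\exp(\boldsymbol\zeta\times)$, with $\boldsymbol\zeta$ smooth and small. Since $R$ fixes $\mathbf J$, we have $\boldsymbol\zeta\times\mathbf J=0$. Hence $\zeta_1$ vanishes on the coordinate hyperplane $J_1=0$, and is divisible by $J_1$. It follows that $\boldsymbol\zeta=T\omega\mathbf J$ for a smooth scalar $\omega$, which is invariant under rotations and under $\Phi$.

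The flow

$$\Psi_t=\exp(-t\omega\mathbf J\times)\,\Phi_t$$

is therefore periodic with period $T$, and it preserves $\mathbf J$. On equivariant vectors, $\mathcal D=\partial_\Psi+\omega\mathbf J\times$. Let $\mathbf u$ and $\bar{\mathbf A}$ be the averages of $\hat{\mathbf L}$ and $\mathbf A$ over $\Psi$. Then, exactly,

$$\mathcal D\mathbf u=\omega\mathbf J\times\mathbf u. \tag{16}$$

Averaging the first of equations (14) gives $\mathbf J\times[(\omega-g)\bar{\mathbf A}+hL\mathbf u]=0$. Since $\mathbf J$ can approach zero from any direction, the bracket vanishes on $Z$. There $\bar{\mathbf A}=\mathbf A$, and $\mathbf u$ is the projection of $\hat{\mathbf L}$ on $\mathbf A$. Thus, on $Z$,

$$\mathbf u=-\frac{A_\parallel}{A_*^2}\mathbf A,\qquad \omega=g+\frac{hL_*A_\parallel}{A_*^2}>0 . \tag{17}$$

The equation $\mathcal D\mathbf U_1=\hat{\mathbf L}-\mathbf u$ has a smooth solution near $Z$. Its right-hand side contains only Fourier modes $n\neq0$ along $\Psi$. On these modes $2\pi in/T+\omega\mathbf J\times$ has a uniformly bounded inverse, because $J$ is small.

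Now follow a true inspiral, and define $\mathbf X$ by $\dot{\mathbf X}=-\epsilon F\mathbf u$, with $\mathbf X=\mathbf J$ at $L=L_*$. The time derivative of $\mathbf J-\mathbf X+\epsilon F\mathbf U_1$ is $O(\epsilon^2)$, and the stretch lasts a time $O(1/\epsilon)$. With (16), this yields

$$\mathbf X=\mathbf J+O(\epsilon),\qquad \dot{\mathbf u}=\omega\mathbf X\times\mathbf u+O(\epsilon),\qquad \dot\omega=O(\epsilon).$$

Pass to the frame rotating with angular velocity $\omega\mathbf X$, and to the variable $s$ defined by $ds=\epsilon\omega\,dt$. In this frame $\mathbf X'=-(F/\omega)\mathbf u$, and $\mathbf X''$ is bounded independently of $\epsilon$. A unit vector $\mathbf k$ that is fixed in the inertial frame obeys

$$\epsilon\,\mathbf k'=-\mathbf X\times\mathbf k. \tag{18}$$

*Step 3: the Landau–Zener problem.* Equation (18) describes a spin in a field that passes close to zero. We use the following result of Landau (1932), Zener (1932) and Majorana (1932). Let $\mathbf X$ be replaced by a straight line $\mathbf Y=\mathbf b+s\mathbf v$, with $\mathbf b\perp\mathbf v$. The solution with $\mathbf k-\hat{\mathbf Y}\to0$ as $s\to-\infty$ then makes with $\hat{\mathbf Y}$, as $s\to+\infty$, the angle

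$$2\arcsin e^{-\Gamma/2},\qquad \Gamma=\frac{\pi b^2}{2\epsilon v}. \tag{19}$$

The same angle occurs in self-similar vortex filaments (Gutiérrez et al. 2003). Extensions to curved fields are due to Hagedorn (1991) and Joye (1994). We need one that is uniform in $b$, and prove it here.

Let $|\mathbf X''|\le C$ on $[s_-,s_+]\ni0$, and suppose that $\mathbf b=\mathbf X(0)$ is orthogonal to $\mathbf v=\mathbf X'(0)$. Suppose also that $v$ and $|s_\pm|$ are bounded above and away from zero, with $C|s_\pm|\le v$. We claim that the solution with $\mathbf k=\hat{\mathbf X}$ at $s_-$ makes the angle (19) with $\hat{\mathbf X}$ at $s_+$, up to $O(\epsilon^{1/3})$.

The hypotheses give $|\mathbf X|\ge|\mathbf Y|/2\ge v|s|/2$. The vector $\mathbf c=\mathbf X\times\mathbf X'/|\mathbf X|^3$ is $O(s^{-2})$, and its derivative is $O(|s|^{-3})$. Substitution shows that $\mathbf k=\hat{\mathbf X}+\epsilon\mathbf c$ solves $\mathbf k'=-\mathbf X\times\mathbf k/\epsilon$ with residual $\epsilon\mathbf c'$. The evolution is a rotation, so errors are not amplified. On each of the intervals $|s|\ge s_0$, the angle between any solution and $\hat{\mathbf X}$ therefore changes by $O(\epsilon/s_0^2)$. The same holds for $\mathbf Y$, out to infinity.

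For $|s|\le s_0$, define $\tilde s(s)$ by $|\mathbf Y(\tilde s)|\,d\tilde s=|\mathbf X(s)|\,ds$ and $\tilde s(0)=0$. Since $|\mathbf X(s)|=|\mathbf Y(s)|[1+O(s)]$, we have $\tilde s=s+O(s^2)$ and $d\tilde s/ds=1+O(s)$. The difference $\mathbf X(s)-\mathbf Y(\tilde s)$ is thus $O(s^2)$, with derivative $O(s)$.

The corresponding unit vectors differ by $O(s)$. Their difference has derivative $O(1)$, while each has derivative $O(1/|s|)$. The smallest rotation $Q(s)$ taking $\hat{\mathbf Y}(\tilde s)$ to $\hat{\mathbf X}(s)$ therefore has $Q'=O(1)$. Hence $Q^{-1}\mathbf k$ obeys the straight-line equation in $\tilde s$ with a residual $O(1)$, which contributes an error $O(s_0)$. The total error is $O(s_0+\epsilon/s_0^2)$, and the choice $s_0=\epsilon^{1/3}$ proves the claim.

*Step 4: the exponent.* At $L=L_*$, equations (9) and (17) give $\mathbf X\cdot\mathbf X'=O(J^2)$. The derivative of $\mathbf X\cdot\mathbf X'$ is positive and bounded away from zero. So $|\mathbf X|$ has its minimum within $O(J^2)$ of this point, and we put the origin of $s$ there. For small $\eta$ and $I_0$, the hypotheses of Step 3 hold.

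Equations (15) and (17) give

$$b^2=2A_*I\,[1+O(I)],\qquad v=\frac{FA_\parallel}{\omega A_*}\,[1+O(\sqrt I)].$$

Therefore

$$\Gamma=\frac{\pi I}{\epsilon F}\Big(hL_*+\frac{gA_*^2}{A_\parallel}\Big)[1+O(\sqrt I)],$$

with all coefficients evaluated at $r_*$. Insert $g/F=5\sqrt{r_*}/(64\nu^2)$, $hL_*=3g\nu(\sqrt{r_*}-\chi)$ and $I=\sigma_1(1+\cos\theta_{1\infty})$. The leading term becomes $\Gamma_0=\Lambda(1+\cos\theta_{1\infty})/\epsilon$.

By Result 1, using the initial value of $I$ shifts $\sqrt\Gamma$ by $O(\epsilon^{1/2})$. Altogether,

$$\sqrt\Gamma=\sqrt{\Gamma_0}\,\big[1+O(\sqrt{\epsilon\Gamma_0})\big]+O(\epsilon^{1/2}),$$

and the bracket is close to one because $I\le I_0$. As a function of $\sqrt\Gamma$, the angle (19) has a bounded derivative with Gaussian decay. Replacing $\Gamma$ by $\Gamma_0$ thus changes it by $O(\epsilon^{1/2})$.

At both ends of the stretch, $\hat{\mathbf X}=\hat{\mathbf J}+O(\epsilon)$. Take $\mathbf k$ to be $\hat{\mathbf X}$ at the start of the stretch, and apply Step 1 before and after it. This proves (12).

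## Comparison with known results

We have run no simulations. The checks below are analytic, and the numbers are evaluations of the formulas with $\epsilon=1$.

For $B\to\infty$ we have $x_{1,2}\to x$, $x_3\simeq B/2$ and $W(p_k)\simeq B(x-p_k)$. Equation (4) then returns $x_\infty=x$, as it must.

For $B\to0$, $H$ is a function of $\Sigma=|\boldsymbol\sigma_1+\boldsymbol\sigma_2|$ alone. Isotropic spins have a density proportional to $\Sigma$, and $\chi$ is uniform on $[-\Sigma,\Sigma]$. At fixed $\chi$, therefore, $\Sigma$ is uniform between $\max(|\chi|,|\sigma_1-\sigma_2|)$ and $\sigma_1+\sigma_2$. This interval has length $x_+-x_-$, so conservation of rank gives $\sigma_1+\sigma_2-\Sigma=x_+-x_\infty$. Explicitly,

$$|\boldsymbol\sigma_1+\boldsymbol\sigma_2|=\max\big(\sigma_2+\sigma_1\cos\theta_{1\infty},\ \sigma_1-\sigma_2\cos\theta_{2\infty}\big). \tag{20}$$

As $\theta_{1\infty}\to0$ and $\theta_{2\infty}\to\pi$, the spins end up parallel, with $\hat{\mathbf a}_i\cdot\hat{\mathbf L}=(a_1-qa_2)/(a_1+qa_2)$. This is the endpoint of the up-down instability found by Mould & Gerosa (2020). Equation (20) extends it to every initial orientation.

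Equation (20) applies to nearly equal masses with $\delta\sqrt{r_{\rm in}}\gg1\gg\delta\sqrt{r_f}$. As an example, take two maximal spins that start in the orbital plane. The BR09 formula, applied at $r_{\rm in}$, gives values of $a_{\rm fin}$ from $0.686$ to $0.825$, depending on the initial angle between the spins. Equation (20) shows that this angle tends to $120^\circ$ whatever its initial value. The same fit, applied at $r_f$, then gives $a_{\rm fin}=0.723$.

For $a_2=0$, equations (1) reduce to $\dot{\hat{\mathbf L}}=(g+h/M_1)\mathbf J\times\hat{\mathbf L}$. Step 3 then applies directly, with $\mathbf X=\mathbf J$ and $b=S_1\sin\theta_1$. Near antialignment it gives

$$\Lambda=\frac{5\pi}{32}(2+3q)\Big(\frac{a_1}{q}\Big)^3 .$$

This agrees with (13) at $a_2=0$ and $\chi=-\sigma_1$, and so checks Step 2. For $q=0.1$ and $a_1=0.9$ we obtain $r_*=81$ and $\Lambda\simeq823$, and the following tilts.

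| $\theta_{1\infty}$ | $180^\circ$ | $179^\circ$ | $177^\circ$ | $175^\circ$ |
|---|---|---|---|---|
| $\Theta$ from BR09 hypothesis | $0$ | $0$ | $0$ | $0$ |
| $\Theta$ from (12) | $180^\circ$ | $140^\circ$ | $69^\circ$ | $24^\circ$ |

For $q=0.2$ and $a_1=a_2=0.9$, turning the secondary spin from aligned to antialigned raises $\Lambda$ from $106$ to $127$. For isotropic spins, the fraction of binaries whose tilt exceeds $\Theta$ is, to leading order, the average of $-\Lambda^{-1}\ln\sin(\Theta/2)$ over $\theta_{2\infty}$. In this example about $2\%$ are tilted by more than $10^\circ$.

## Conclusions

We have replaced the two large-separation hypotheses of BR09 with formulas derived from the 2PN equations. Equation (4) solves the precession-averaged inspiral exactly. With (7), it supplies the input of any remnant fit without integrating a differential equation. Equation (12) gives the angle between the final spin and the initial $\mathbf J$, including the transitional case. For $r_{\rm in}\to\infty$ this is also the angle between the final spin and the initial orbital axis. A jet along the final spin therefore traces the original orbital plane unless the primary spin was antialigned to within an angle of order $\Lambda^{-1/2}$.

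The results have limits. We do not predict the nutation phase at $r_f$ or the azimuth of the tilt. The error bounds are asymptotic, and their constants have not been evaluated. The accuracy at $\epsilon=1$ and the effect of higher PN orders therefore remain to be measured numerically. A transition that takes place at or below $r_f$ is not covered.

## References

Alonso, J., Dullin, H. R., & Hohloch, S. 2020, J. Nonlinear Sci., 30, 411

Apostolatos, T. A., Cutler, C., Sussman, G. J., & Thorne, K. S. 1994, Phys. Rev. D, 49, 6274

Arnold, V. I., Kozlov, V. V., & Neishtadt, A. I. 2006, *Mathematical Aspects of Classical and Celestial Mechanics* (Springer)

Barausse, E., & Rezzolla, L. 2009, ApJ, 704, L40

Chatziioannou, K., Klein, A., Yunes, N., & Cornish, N. 2017, Phys. Rev. D, 95, 104004

Colin, T., Tanay, S., Alva-Morales, M., & Anand, P. 2026, arXiv:2611.24492

Correia, A. C. M. 2016, MNRAS, 457, L49

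Gerosa, D., Kesden, M., Sperhake, U., Berti, E., & O'Shaughnessy, R. 2015, Phys. Rev. D, 92, 064016

Gerosa, D., et al. 2023, Phys. Rev. D, 108, 024042

Gutiérrez, S., Rivas, J., & Vega, L. 2003, Commun. Partial Differ. Equ., 28, 927

Hagedorn, G. A. 1991, Commun. Math. Phys., 136, 433

Hofmann, F., Barausse, E., & Rezzolla, L. 2016, ApJ, 825, L19

Islam, T., Wadekar, D., & Khanna, G. 2026, arXiv:2608.00934

Johnson-McDaniel, N. K., Kulkarni, S., & Gupta, A. 2022, Phys. Rev. D, 106, 023001

Joye, A. 1994, Asymptotic Anal., 9, 209

Kesden, M., Sperhake, U., & Berti, E. 2010, Phys. Rev. D, 81, 084054

Kesden, M., Gerosa, D., O'Shaughnessy, R., Berti, E., & Sperhake, U. 2015, Phys. Rev. Lett., 114, 081103

Landau, L. D. 1932, Phys. Z. Sowjetunion, 2, 46

Majorana, E. 1932, Nuovo Cimento, 9, 43

Mould, M., & Gerosa, D. 2020, Phys. Rev. D, 101, 124037

Racine, É. 2008, Phys. Rev. D, 78, 044021

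Schnittman, J. D. 2004, Phys. Rev. D, 70, 124020

Tanay, S., Stein, L. C., & Cho, G. 2023, Phys. Rev. D, 107, 103040

Varma, V., et al. 2019, Phys. Rev. Research, 1, 033015

Zener, C. 1932, Proc. R. Soc. A, 137, 696

Zhao, X., Kesden, M., & Gerosa, D. 2017, Phys. Rev. D, 96, 024007
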